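\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}
\newtheorem{fact}{Fact}

\newcommand{\genmem}{\mathsf{GenMem}}
\newcommand{\chrmem}{\mathsf{ChrMem}}
\newcommand{\SG}{\mathsf{SG}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

\title{When general memory can be made chromatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, in games on finite graphs, chromatic memory passes from one player to the other. Let $W$ be a Borel winning condition over a finite set of colors which is prefix-independent or, more generally, has finitely many residuals. If one player can always play optimally with bounded chromatic memory, and the other with $k$ states of general memory, then the latter can also play optimally with $2^{O(k\log k)}$ states of chromatic memory. An exponential blow-up is unavoidable, even over 5 colors and against a positional opponent. With infinitely many residuals the blow-up can be infinite, which solves a problem of Kozachinskiy.
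\end{abstract}

\section{Introduction}

In a game on a graph, two players, Protagonist and Antagonist, build an infinite path in a finite edge-colored graph called an \emph{arena}. Protagonist wins if the colors of this path form a word from a fixed set $W\subseteq C^\omega$, the \emph{winning condition}. A basic question about $W$ is how much Protagonist has to remember in order to win.

There are two standard ways to measure this. A \emph{general} memory structure is a finite automaton reading the edges of the arena, so it can be tailored to the arena. A \emph{chromatic} memory structure reads only colors, so one such structure can serve all arenas. We write $\genmem(W)$ and $\chrmem(W)$ for the least number of states of the respective kind which suffices for optimal play in every arena. The same quantities for Antagonist are $\genmem(\lnot W)$ and $\chrmem(\lnot W)$.

General memory is the more natural measure, but chromatic memory has the better theory. Extending the work of Gimbert and Zielonka~\cite{gz} on positional strategies, Bouyer, Le Roux, Oualhadj, Randour and Vandenhove~\cite{blorv} characterized the conditions for which both $\chrmem(W)$ and $\chrmem(\lnot W)$ are finite. They called the corresponding memory \emph{arena-independent}. To apply their theory, one has to find a suitable chromatic memory structure first.

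\subsection*{From separations to a transfer theorem}

Kopczy\'nski~\cite{kop} asked whether $\genmem(W)=\chrmem(W)$ for all $W$. Casares~\cite{cas} showed that this fails for Muller conditions, and Casares, Colcombet and Lehtinen~\cite{ccl} obtained an exponential gap. In both works the number of colors grows with the gap. Kozachinskiy~\cite{koz} then gave a single condition over 5 colors with $\genmem(W)=2$ and $\chrmem(W)=+\infty$.

In the positive direction, both quantities are finite for $\omega$-regular conditions~\cite{bl}, and Casares and Ohlmann~\cite{co1,co2} characterized each of them over infinite arenas. Also, in any \emph{fixed} arena, general memory can be turned into chromatic memory~\cite{lr}, but the cost depends exponentially on the size of the arena~\cite{kozstate}. This leaves the following question.

\begin{question}
For which winning conditions, beyond the $\omega$-regular ones, does a bound on the general memory imply a bound on the chromatic memory?
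\end{question}

Our answer is in terms of the \emph{opponent}. A \emph{residual} of $W$ is a set of the form $\{\alpha\in C^\omega\mid x\alpha\in W\}$ for $x\in C^*$. Prefix-independent conditions are those with exactly one residual. We call $W$ \emph{determined} if from every node of every finite arena one of the players has a winning strategy. All Borel conditions are determined~\cite{martin}.

\begin{theorem}\label{main}
Let $C$ be finite, and let $W\subseteq C^\omega$ be a determined winning condition with $r<+\infty$ residuals. If $\genmem(W)\le k$ and $\chrmem(\lnot W)\le \ell$, then
\[\chrmem(W)\le 2r\ell\,|C|\cdot k^k+1 .\]
\end{theorem}

Consider, for example, a prefix-independent Borel condition for which one player has positional optimal strategies. This is the setting of Kopczy\'nski's thesis. By Theorem~\ref{main}, for the other player bounded general memory and bounded chromatic memory are the same thing. More generally, among Borel conditions with finitely many residuals, the class studied in~\cite{blorv} does not grow if we allow one of the two players to use general memory. We are not aware of an earlier result of this kind.

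Next, the dependence on $k$ in Theorem~\ref{main} is optimal up to a logarithmic factor in the exponent.

\begin{theorem}\label{exp}
For every $n\ge 3$ there is a prefix-independent Borel condition $W$ over 5 colors with
\[\chrmem(\lnot W)=1,\qquad \genmem(W)\le n,\qquad \chrmem(W)\ge\binom{n}{\lceil n/3\rceil}=2^{\Omega(n)}.\]
\end{theorem}

Finally, the assumption on residuals cannot be dropped.

\begin{theorem}\label{inf}
There is a Borel condition $W$ over 3 colors with $\chrmem(\lnot W)=1$, $\genmem(W)\le 3$ and $\chrmem(W)=+\infty$.
\end{theorem}

Problem 3 of~\cite{koz} asks for a condition where both players have finite general memory and one of them has infinite chromatic memory. Theorem~\ref{inf} solves it. Theorem~\ref{main} shows that a Borel solution with finitely many residuals would need infinite chromatic memory for \emph{both} players.

The proof of Theorem~\ref{main} never looks at the transitions of Protagonist's memory structures in order to build the new one. Instead, we study \emph{traps}, which are sets of cycles that Protagonist cannot combine into a winning cycle. In Section~\ref{sec:traps} we show that there are at most $k$ maximal traps. In Section~\ref{sec:upper} we build a finite automaton which, reading only colors, keeps track of a trap that fits every suffix of the play. Theorems~\ref{exp} and~\ref{inf} are proved in Sections~\ref{sec:shell} and~\ref{sec:res}. Section~\ref{sec:prel} contains Preliminaries.

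\subsection*{Further open questions}

We were not able to weaken the assumption on Antagonist to general memory.

\begin{problem}
Let $W$ be a prefix-independent Borel condition over a finite set of colors such that $\genmem(W)$ and $\genmem(\lnot W)$ are finite. Must $\chrmem(W)$ be finite?
\end{problem}

Our argument does not extend directly, because Antagonist could use his memory to win in the arenas of Section~\ref{sec:traps}. There is also a quantitative gap.

\begin{problem}
Can $k^k$ be replaced by $2^{O(k)}$ in Theorem~\ref{main}?
\end{problem}

\section{Preliminaries}\label{sec:prel}

We use the model of~\cite{koz}. The set of colors $C$ is always finite.

\subsection{Arenas and strategies}

An \textbf{arena} consists of a finite set of nodes $V$, split between Protagonist and Antagonist, and of a set of edges $E\subseteq V\times C\times V$. Every node must have an out-going edge. An arena is \emph{one-player} if all nodes belong to the same player.

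A \textbf{strategy} of a player assigns an out-going edge to every finite path that ends in one of his nodes. A Protagonist's strategy is \emph{winning from} $v$ if all infinite plays from $v$ that follow it have their sequence of colors in $W$. For Antagonist, we replace $W$ by $\lnot W=C^\omega\setminus W$. A strategy is \textbf{optimal} if it is winning from every node from which its owner has some winning strategy.

\subsection{Memory structures}

A \textbf{memory structure} in an arena is a deterministic finite automaton over the alphabet $E$. A strategy is \emph{built on top} of it if its moves depend only on the current node and on the current state of the automaton. Strategies with one state are called \emph{positional}.

A \textbf{chromatic} memory structure is a deterministic finite automaton over $C$, which is fed the colors of the edges. We assume that all its states are reachable, and we write $m\cdot u$ for the state reached from $m$ by a word $u$. It \emph{suffices} for a player in an arena if he has an optimal strategy built on top of it.

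We let $\genmem(W)$ be the least $k$ such that in every arena Protagonist has an optimal strategy built on top of a memory structure with at most $k$ states, or $+\infty$ if there is no such $k$. For $\chrmem(W)$, the structure must be chromatic. The following observation is from~\cite{koz}.

\begin{fact}\label{uniform}
If $\chrmem(W)\le\ell$, then a single chromatic memory structure with at most $\ell$ states suffices for Protagonist in all arenas.
\end{fact}
\begin{proof}
There are finitely many such structures. If each of them fails in some arena, then all of them fail in the disjoint union of these arenas.
\end{proof}

\subsection{One-player arenas}

We use the one-to-two-player lifting theorem, specialized to winning conditions and to the same structure for both players.

\begin{fact}[\cite{blorv}]\label{lift}
If a chromatic memory structure suffices for each player in all his one-player arenas, then it suffices for both players in all arenas.
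\end{fact}

Say that a chromatic memory structure $\mathcal D$ \emph{knows residuals} if words leading to the same state $d$ always have the same residual, denoted by $W_d$. A \emph{loop} at $d$ is a non-empty word $u$ with $d\cdot u=d$. It is \emph{winning} if $u^\omega\in W_d$, and \emph{losing} otherwise. Taking a power of a loop does not change whether it is winning. Neither does \emph{rotation}, that is, passing from a loop $xy$ at $d$ to the loop $yx$ at $d\cdot x$. This is because $(xy)^\omega=x(yx)^\omega$.

\begin{lemma}\label{oneplayer}
Assume that $\mathcal D$ knows residuals and that
\begin{enumerate}[(a)]
\item the concatenation of two losing loops at the same state is losing;
\item whenever Protagonist can win from a node of his one-player arena, he can do so by an ultimately periodic path.
\end{enumerate}
Then $\mathcal D$ suffices for Protagonist in all his one-player arenas.
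\end{lemma}
\begin{proof}
Consider the product of the arena and $\mathcal D$. Every closed path in it gives a loop of $\mathcal D$, so it is winning or losing. If Protagonist can win from $v$, then by (b) a winning closed path is reachable from $(v,d_{init})$. Take a shortest one. It is a simple cycle: otherwise a rotation of it splits into two shorter closed paths, which are losing, contrary to (a).

Fix a maximal family of pairwise disjoint winning simple cycles. Every winning simple cycle meets one of them. On these cycles, let Protagonist follow the cycle. Elsewhere, let him follow a shortest path to their union, if there is one. This strategy is built on top of $\mathcal D$ and is optimal.
\end{proof}

\section{Traps}\label{sec:traps}

In this section and the next one, $W$, $r$, $k$ and $\ell$ are as in Theorem~\ref{main}. Let $\mathcal B$ be the reachable part of the product of three automata: the automaton whose states are the residuals of $W$, a structure with at most $\ell$ states which suffices for Antagonist in all arenas (Fact~\ref{uniform}), and a counter of the length modulo 2. Then $\mathcal B$ knows residuals and suffices for Antagonist. It has at most $2r\ell|C|$ transitions, and none of them leads from a state to itself.

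We view paths in $\mathcal B$ as sequences of transitions. For a transition $e$, an \textbf{$e$-loop} is a closed path in $\mathcal B$ whose last transition is $e$. It is winning or losing according to its colors, as above. All $e$-loops start at the target of $e$ and have length at least 2. A product (that is, a concatenation) of $e$-loops is an $e$-loop.

\begin{definition}
A set of $e$-loops is a \textbf{trap} if every product of one or more of its elements is losing. We let $\T_e$ be the set of traps that are maximal under inclusion.
\end{definition}

A set which is not a trap has a finite subset which is not a trap. Hence, by Zorn's lemma, every trap lies in a maximal one. The empty set is a trap, so $\T_e\neq\varnothing$. Maximal traps are closed under products.

All properties of traps will be derived from one kind of arena. Let $S_1,\ldots,S_t$ be non-empty finite sets of $e$-loops. The arena $\mathcal A(S_1,\ldots,S_t)$ has one Antagonist's node $h$, called the \emph{hub}. For each $i$, an edge with the color of $e$ leads from $h$ to a Protagonist's node $s_i$. For each $ue\in S_i$, a separate path with the colors of $u$ leads from $s_i$ back to $h$. The game starts with a forced path to $h$, whose colors bring $\mathcal B$ from its initial state to the source of $e$.

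Thus, the game goes in rounds. In each round, Antagonist names a set $S_i$ and Protagonist picks a loop from it. If the sequence of picked loops eventually repeats a product $y$ forever, then Protagonist wins if and only if $y$ is winning.

\begin{lemma}\label{hub}
If none of $S_1,\ldots,S_t$ is a trap, then Protagonist wins in $\mathcal A(S_1,\ldots,S_t)$ with at most $k$ states of general memory.
\end{lemma}
\begin{proof}
If Antagonist can win, he can do so with a strategy built on top of $\mathcal B$. The state of $\mathcal B$ at the hub is always the same, so this strategy always names the same set $S_i$. Protagonist beats it by repeating a winning product of elements of $S_i$. Hence Antagonist cannot win. Since $W$ is determined, Protagonist can, and $\genmem(W)\le k$.
\end{proof}

In the next lemma, Antagonist offers pairs of alternatives, as in the lower bounds for Muller games~\cite{djw}. Related choice gadgets appear in~\cite{co1}.

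\begin{lemma}\label{few}
$|\T_e|\le k$.
\end{lemma}
\begin{proof}
Assume that $P_0,\ldots,P_k$ are distinct maximal traps. The union of any two of them is not a trap. So there are non-empty finite sets $F_i\subseteq P_i$ such that $F_i\cup F_j$ is not a trap for any $i\ne j$. Take the arena whose sets are all these unions, and a winning strategy from Lemma~\ref{hub}.

Suppose that the strategy is in a state $m$ at the hub and Antagonist names $F_i\cup F_j$. Let $u(m,\{i,j\})$ be the loop it picks. Say that $m$ \emph{avoids} $i$ if $u(m,\{i,j\})\notin F_i$ for all $j\neq i$. A state cannot avoid two indices $i\ne j$, because $u(m,\{i,j\})\in F_i\cup F_j$. There are $k+1$ indices and at most $k$ states, so some $i$ is avoided by no state.

For each $m$, fix $j(m)\ne i$ with $u(m,\{i,j(m)\})\in F_i$. Let Antagonist name $F_i\cup F_{j(m)}$ whenever the state at the hub is $m$. The resulting play eventually repeats a product of elements of $F_i$. This product is losing, a contradiction.
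\end{proof}

\begin{lemma}\label{prime}
Let $P\in\T_e$ and let $u,v$ be $e$-loops. If $uv\in P$, then $u\in P$ or $v\in P$.
\end{lemma}
\begin{proof}
Assume that $u,v\notin P$. By maximality, there is a finite $S_1\subseteq P\cup\{u\}$ which is not a trap. Likewise, some product of elements of $P\cup\{v\}$ is winning. It involves $v$, so we may rotate it to start with $v$. Hence there is a finite $S_2\subseteq\{v\}\cup\{vp\mid p\in P\}$ which is not a trap. By Lemma~\ref{hub}, Protagonist has a finite-memory winning strategy in $\mathcal A(S_1,S_2)$.

Let Antagonist name $S_2$ right after a round in which $u$ was picked from $S_1$, and $S_1$ in all other rounds. The play splits into blocks of the form $p$, $uv$ or $uvp$ with $p\in P$. All these blocks are in $P$. The states of Protagonist's strategy at the beginnings of blocks are ultimately periodic. So the play eventually repeats an element of $P$, a contradiction.
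\end{proof}

For a non-empty path $x$ in $\mathcal B$ whose last transition is $e$, let $\Lambda(x)$ be the set of $e$-loops that have $x$ as a suffix.

\begin{lemma}\label{pump}
Let $P\in\T_e$ and let $v$ be a losing $e$-loop. Then $\{v\}\cup\big(P\cap\Lambda(v^{k+1})\big)$ is a trap.
\end{lemma}
\begin{proof}
This is clear if $v\in P$, so let $v\notin P$. Each element of $P\cap\Lambda(v^{k+1})$ has the form $wv^k$ for an $e$-loop $w$. Applying Lemma~\ref{prime} repeatedly, we get
\begin{equation}\label{down}
wv^j\in P\qquad\text{for all } 0\le j\le k.
\end{equation}
If the lemma fails, then some finite set $S$, consisting of $v$ and of several such loops $w$, is not a trap. By Lemma~\ref{hub}, Protagonist wins in $\mathcal A(S)$ with at most $k$ states. Antagonist has no choice there, so the play eventually repeats a product $y$ of at most $k$ elements of $S$, and $y$ is winning. In particular, $y$ is not a power of $v$. Hence a rotation of $y$ is a product of loops $wv^j$ with $j<k$. By \eqref{down} it belongs to $P$, a contradiction.
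\end{proof}

\section{Upper Bound on the Chromatic Memory}\label{sec:upper}

In this section, we prove Theorem~\ref{main}. Lemma~\ref{pump} suggests the plan. Suppose that at every moment we hold a trap $P$ which is as large as possible on $\Lambda(x)$, simultaneously for \emph{all} suffixes $x$ of the play. Then $P$ must contain every losing loop that has just been repeated many times. We show that a finite automaton can maintain such a trap.

\begin{definition}
Let $x$ be a non-empty path in $\mathcal B$ with last transition $e$. A set $\X\subseteq\T_e$ is an \textbf{$x$-basis} if
\begin{enumerate}[(B1)]
\item every trap $T\subseteq\Lambda(x)$ is contained in some $P\in\X$;
\item for all distinct $P,P'\in\X$, the set $P\setminus P'$ intersects $\Lambda(x)$.
\end{enumerate}
\end{definition}

For example, $\T_e$ is an $e$-basis.

\begin{lemma}\label{maximal}
If $P$ belongs to an $x$-basis, then $P\cap\Lambda(x)$ is maximal among the traps contained in $\Lambda(x)$.
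\end{lemma}
\begin{proof}
Let $T$ be a trap with $P\cap\Lambda(x)\subseteq T\subseteq\Lambda(x)$. By (B1), $T$ lies in some member $P'$ of the basis. By (B2), $P'=P$.
\end{proof}

\textbf{Updating a basis.} Let $f$ be a transition that starts at the target of $e$. If $fy$ is an $e$-loop, then its rotation $yf$ is an $f$-loop. For $P\in\T_e$, put
\[P^f=\{yf\mid fy\in P\}.\]
This is a trap, because products of its elements are rotations of elements of $P$. For $P,P'\in\T_e$, write $P\le_f P'$ if $P^f\subseteq (P')^f$. In other words, every loop of $P$ that starts with $f$ belongs to $P'$. This is a preorder.

For every $\X\subseteq\T_e$, fix a subset $\X^f\subseteq\X$ containing exactly one element from each maximal equivalence class of $\le_f$ restricted to $\X$. The point of the next lemma is that this choice does not depend on $x$.

\begin{lemma}\label{update}
Let $\X$ be an $x$-basis, and let $\nu\colon\X^f\to\T_f$ be any map with $P^f\subseteq\nu(P)$ for all $P\in\X^f$. Then $\nu(\X^f)$ is an $xf$-basis.
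\end{lemma}
\begin{proof}
Let $\Lambda^*\subseteq\Lambda(x)$ be the set of $e$-loops $fy$ such that $x$ is a suffix of $y$. The rotation $fy\mapsto yf$ is a bijection from $\Lambda^*$ to $\Lambda(xf)$. A subset of $\Lambda^*$ is a trap if and only if its image is.

To check (B1), take a trap $T\subseteq\Lambda(xf)$. Its preimage lies in some $P\in\X$, and $P\le_f P'$ for some $P'\in\X^f$. Hence $T\subseteq P^f\subseteq(P')^f\subseteq\nu(P')$.

For (B2), we first show that for all $P,P'\in\X$,
\begin{equation}\label{star}
P\not\le_f P'\ \implies\ (P\setminus P')\cap\Lambda^*\neq\varnothing .
\end{equation}
Indeed, some $p\in P\setminus P'$ starts with $f$. Since $\X$ is an $x$-basis, some $p'\in P\setminus P'$ lies in $\Lambda(x)$. Then $pp'\in P\cap\Lambda^*$, and $pp'\notin P'$ by Lemma~\ref{prime}.

Now take distinct $P,P'\in\X^f$. They are incomparable, so \eqref{star} gives a loop $z\in(P\setminus P')\cap\Lambda^*$. Its rotation lies in $\nu(P)\cap\Lambda(xf)$, and it remains to show that it does not lie in $\nu(P')$. Assume that it does. Then $\{z\}\cup(P'\cap\Lambda^*)$ is a trap, because its image is contained in $\nu(P')$. By (B1) for $\X$, this trap lies in some $P''\in\X$. By \eqref{star}, $P'\le_f P''$. As $P'$ is $\le_f$-maximal in $\X$, we also have $P''\le_f P'$. Since $z\in P''$ starts with $f$, we get $z\in P'$, a contradiction.
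\end{proof}

\textbf{Description of the memory structure.} We keep bases for all suffixes at once, nested in one another. This is in the spirit of latest appearance records~\cite{gh}. Apart from a separate initial state, the states of our chromatic structure $\mathcal D$ are pairs consisting of a transition $e$ of $\mathcal B$ and a chain
\[\varnothing\ne\X_1\subsetneq\X_2\subsetneq\ldots\subsetneq\X_s=\T_e .\]
A chain is determined by the first index at which each element of $\T_e$ appears. So, by Lemma~\ref{few}, $\mathcal D$ has at most $2r\ell|C|\cdot k^k+1$ states.

The first component is the last transition made by $\mathcal B$. After the first color, the chain is just $\T_e$. Now assume that $\mathcal D$ is in the state above and the next color makes $\mathcal B$ take a transition $f$. We define sets $\Y_{s+1}\supseteq\Y_s\supseteq\ldots\supseteq\Y_1$, maintaining the following property:
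\begin{center}
for every $P\in\X_i$, the trap $P^f$ lies in some member of $\Y_{i+1}$.
\end{center}
Put $\Y_{s+1}=\T_f$; then the property holds for $i=s$. If it holds for $i$, fix a map $\nu_i\colon\X_i^f\to\Y_{i+1}$ with $P^f\subseteq\nu_i(P)$, and put $\Y_i=\nu_i(\X_i^f)$. Every $P\in\X_{i-1}\subseteq\X_i$ is $\le_f$-below some element of $\X_i^f$, so the property holds for $i-1$. The new state consists of $f$ and the chain $\Y_1\subseteq\ldots\subseteq\Y_{s+1}$, with repetitions removed.

By Lemma~\ref{update} and induction on the length of the input, we have this invariant: \emph{for every non-empty suffix $x$ of the path made by $\mathcal B$ so far, some member of the current chain is an $x$-basis.}

\medskip

\textbf{Showing that $\mathcal D$ suffices.} The state of $\mathcal D$ determines the state of $\mathcal B$. Hence $\mathcal D$ knows residuals and suffices for Antagonist. By Fact~\ref{lift}, it remains to check the two assumptions of Lemma~\ref{oneplayer}. Assumption (b) holds because $\genmem(W)$ is finite.

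For (a), take a reachable state $d$ of $\mathcal D$. The initial state has no loops, so let $d$ consist of a transition $e$ and a chain. Fix any $P$ in the smallest member of the chain; it belongs to all members. Loops at $d$ are $e$-loops, and $P$ is a trap. So it is enough to show that every losing loop $v$ at $d$ belongs to $P$.

Append $v^{k+1}$ to a word that leads to $d$. The result leads to $d$ again. By the invariant, $P$ belongs to a $v^{k+1}$-basis. By Lemma~\ref{pump}, the set
\[\{v^{k+1}\}\cup\big(P\cap\Lambda(v^{k+1})\big)\]
is a trap, and it is contained in $\Lambda(v^{k+1})$. Lemma~\ref{maximal} now gives $v^{k+1}\in P$, and Lemma~\ref{prime} gives $v\in P$. Theorem~\ref{main} is proved. \qed

\section{The ``Shell Game'' Condition}\label{sec:shell}

In this section, we prove Theorem~\ref{exp}. We combine two known ingredients. One is energy conditions over ordered free groups, due to Kozachinskiy~\cite{kozenergy}. The other is the language of permuted tokens, which Kuperberg and Skrzypczak~\cite{ks} used to separate good-for-games automata from deterministic ones.

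Let $G$ be the free group generated by $a$ and $b$. Fix a total order on $G$ which is invariant under left and right multiplication (see~\cite{kozenergy}). Let $G$ act from the right on the set of \emph{positions} $\{0,\ldots,n-1\}$, with $a$ and $b$ generating the whole symmetric group $S_n$. The set of colors is $C=\{a,a^{-1},b,b^{-1},\#\}$. The \emph{weight} $g(u)\in G$ of a word $u$ is the product of its letters, where $g(\#)=1$. A word of weight $1$ is \emph{balanced}.

Imagine a token at each position. Group letters shuffle the tokens, and $\#$ hits the token which is currently at position $0$. Formally, $u$ \emph{hits} $i$ if it has a prefix $x\#$ with $i\cdot g(x)=0$. Otherwise, $u$ \emph{spares} $i$. Let $L$ be the set of non-empty words $u$ such that
\begin{center}
either $g(u)<1$, or $u$ is balanced and hits all positions.
\end{center}
Membership in $L$ is unchanged by rotations and by taking powers. Also, $L$ is closed under concatenation.

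\begin{definition}
The \textbf{Shell Game} condition $\SG$ consists of all $\alpha\in C^\omega$ such that some suffix of $\alpha$ is the sequence of colors of an infinite path in a finite graph, all of whose non-empty closed paths are colored by words from $L$.
\end{definition}

This way of passing from cycles to infinite words follows~\cite{os}. The condition $\SG$ is prefix-independent. It is a countable union of closed sets, and hence determined.

\begin{fact}\label{cycles}
If all non-empty closed paths of a finite graph are colored by words from $L$, then all its infinite paths are colored by words from $\SG$. If none of them is, then no infinite path is colored by a word from $\SG$.
\end{fact}
\begin{proof}
The first claim is immediate. For the second, note that if an infinite word can be read in two finite graphs, then some non-empty factor of it can be read along a closed path in both.
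\end{proof}

In particular, $u^\omega\in\SG$ if and only if $u\in L$. Moreover, assumption (b) of Lemma~\ref{oneplayer} holds for both players.

\subsection{Upper bounds}

\begin{proposition}
$\genmem(\SG)\le n$ and $\chrmem(\lnot\SG)=1$.
\end{proposition}

We first obtain some finite-memory strategies, and then shrink them.

\medskip

\textbf{Finite memory.} We use a breakpoint construction~\cite{mh}. The states are non-empty sets of positions, starting with the full set. Group letters act on the set. The letter $\#$ removes $0$; if the set becomes empty, it is \emph{reset} to the full set.

Let $u$ be a balanced loop of this structure. If $u$ has no reset, then the size of the set never drops, so $u$ spares its elements. If $u$ has a reset, then $uu$ has two, and all tokens are hit between them; so $u$ hits all positions. Hence a loop is outside $L$ exactly when it has weight $>1$, or is balanced and has no reset. Such loops at a given state are closed under concatenation. So are the loops from $L$. By Lemma~\ref{oneplayer}, applied to each player, and by Fact~\ref{lift}, both players have optimal finite-memory strategies in every arena.

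Fix an arena and such a strategy of one of the players. Let $\Gamma$ be the finite graph of all pairs (node, state) that are reachable under this strategy from the nodes where he wins, with the edges allowed by the strategy. We say that a pair $(v,m)$ lies \emph{over} $v$. Since the strategy is winning, the non-empty closed paths of $\Gamma$ are all colored by words from $L$ in the case of Protagonist, and all by words outside $L$ in the case of Antagonist. As in~\cite{koz}, the new strategy will imitate an extremal vertex of $\Gamma$ over the current node. By Fact~\ref{cycles}, we only have to check its closed paths.

\medskip

\textbf{Protagonist.} Closed paths of $\Gamma$ have weight $\le 1$, so removing them from a path does not decrease its weight. Hence for each vertex $s$ there is a largest weight $p(s)$ of a finite path from $s$. Every edge from $s$ to $t$ of color $c$ satisfies $g(c)p(t)\le p(s)$. Call the edge \emph{tight} if equality holds.

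Let $d(s,i)$ be the largest length of a path of tight edges from $s$ that spares $i$. It is finite, because a closed path of tight edges is balanced and so hits all positions. For a node $v$ with some vertex over it, let $p(v)$ be the minimum of $p$ over $v$. Among the vertices over $v$ attaining this minimum, let $s(v,i)$ minimize $d(\cdot,i)$.

At a node $v$, give the token at position $i$ the \emph{name} $i\cdot p(v)$. The state of the new strategy is a name $j\in\{0,\ldots,n-1\}$. At $v$, the strategy computes the position $i=j\cdot p(v)^{-1}$ and moves as the old one does at $s(v,i)$. If the next edge has color $\#$ and $i=0$, then $j$ increases by 1 modulo $n$. Otherwise $j$ is unchanged.

Each edge $(v,c,v')$ played under the new strategy comes from an edge of $\Gamma$ leading from $s(v,i)$ to some $t$ over $v'$. Therefore
\begin{equation}\label{pot}
g(c)p(v')\le g(c)p(t)\le p(v).
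\end{equation}
Consider a non-empty closed path on pairs $(v,j)$, colored by $u$. By \eqref{pot}, $g(u)\le 1$. Assume that $g(u)=1$. Then all inequalities \eqref{pot} along the path are equalities. In particular, the tokens keep their names. On a step where $j$ is unchanged, the token named $j$ moves from $i$ to $i'=i\cdot g(c)$ without being hit, and
\[d(s(v',i'),i')\le d(t,i')<d(s(v,i),i).\]
This cannot happen on all steps of a closed path. So $j$ changes, and hence runs through all $n$ names. Thus every token is hit, and $u\in L$.

\medskip

\textbf{Antagonist.} Now closed paths of $\Gamma$ have weight $\ge1$. Let $p(s)$ be the smallest weight of a finite path from $s$. Edges satisfy $g(c)p(t)\ge p(s)$, and we again call them tight in case of equality. Give distinct numbers to the strongly connected components of the graph of tight edges, so that numbers never increase along tight edges. Let $p(v)$ be the maximum of $p$ over $v$. Among the vertices attaining it, let $s(v)$ have the least component number. The new positional strategy moves at $v$ as the old one does at $s(v)$.

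Inequalities \eqref{pot} now hold in the opposite direction. So a non-empty closed path under the new strategy, colored by $u$, has $g(u)\ge1$. Assume that $g(u)=1$. Then on each step the edge from $s(v)$ to $t$ is tight and $p(t)=p(v')$. The component numbers of $s(v)$, $t$ and $s(v')$ are therefore non-increasing. As the path is closed, all these edges lie inside one component $K$.

Name the token at position $i$ at a vertex $s$ by $i\cdot p(s)$. Tight edges preserve names. Take a closed path through all edges of $K$. It is balanced and outside $L$, so it spares a token. Hence there is a name which is hit by no edge of $K$. Then $u$ spares the token with this name, and $u\notin L$. \qed

\subsection{Lower bound}

\begin{proposition}
$\chrmem(\SG)\ge\binom{n}{\lceil n/3\rceil}$.
\end{proposition}

Assume the contrary. By Fact~\ref{uniform}, some chromatic structure with $Q<\binom{n}{\lceil n/3\rceil}$ states suffices for Protagonist in all arenas. The idea is that such a structure cannot tell most of the tokens apart, so one of them can be hidden from it forever.

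\medskip

\textbf{Safe transitions.} Call a loop \emph{safe} if it is balanced and spares some position. Rotations of safe loops are safe. The concatenation of safe loops $u,v$ at a state $m$ is also safe. Otherwise $uv\in L$, and we take the one-player arena where a path bringing the structure to $m$ is followed by two cycles through one node, colored by $u$ and $v$. Protagonist wins by alternating them. But a strategy built on top of our structure always takes the same cycle, and loses.

Call a transition \emph{safe} if it lies on a safe loop. Every non-empty word read along safe transitions is a prefix of a safe loop. Indeed, let the word be $cx$, read from $m$, with $x$ non-empty. Take a safe loop $cy$ at $m$ and, by induction, a safe loop $xz$ at $m\cdot c$. Then $(xz)(yc)$ is safe, and so is its rotation $cxzy$. We conclude that
\begin{equation}\label{unsafe}
\text{a word that hits all positions always uses an unsafe transition.}
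\end{equation}

\textbf{Settled states.} Call a word \emph{quiet} if it has no $\#$. For a quiet word $x$, let $\bar x$ be its formal inverse. Let $Z$ be the set of balanced quiet words. A state $m$ is \emph{settled} if for each $z\in Z$ there is $z'\in Z$ with $m\cdot zz'=m$. From any state, some word of $Z$ leads to a settled one.

Let $m$ be settled and $x$ be quiet. For every $z\in Z$ there is $z'\in Z$ with $m\cdot xz\bar xz'=m$. Then $z(\bar xz'x)$ leads from $m\cdot x$ to itself, so $m\cdot x$ is settled. Taking the empty $z$, we also see that a quiet word of weight $g(x)^{-1}$ leads from $m\cdot x$ back to $m$.

The permutations induced by quiet words that lead from $m$ to $m$ form a subgroup $\Pi_m\le S_n$. By the previous paragraph, quiet words leading from $m$ to the same state induce permutations in the same right coset of $\Pi_m$. So $\Pi_m$ has index at most $Q$. For the same reason, $\Pi_{m\cdot x}$ is the conjugate of $\Pi_m$ by the permutation of $x$.

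If all orbits of $\Pi_m$ had size at most $2n/3$, some union of orbits would have size $t\in[n/3,2n/3]$. The index would then be at least $\binom nt>Q$. So $\Pi_m$ has a unique orbit $O_m$ of size greater than $2n/3$, and $O_{m\cdot x}=O_m\cdot g(x)$ for all quiet $x$.

\medskip

\textbf{Hiding a token.} Let $m$ be settled and $i\in O_m$. We construct a balanced word that spares $i$, uses an unsafe transition when read from $m$, and leads to a settled state $m'$ with $i\in O_{m'}$.

Take any word that hits all positions. After each $\#$, insert a word from $Z$ that leads to a settled state. The result still hits all positions, so by \eqref{unsafe} it uses an unsafe transition. We now insert quiet loops into it, which preserves this property.

Follow the token that starts at $i$. We keep it in the big orbit of the current state, except while a block $\#z$ is being read. Quiet letters maintain this. Consider a block $\#z$, with $z\in Z$, leading from a settled state $m_1$ to a settled state $m_2$. The set $O_{m_1}\cap O_{m_2}$ has more than $n/3\ge 1$ elements, so it contains a position other than $0$. Just before the block, insert a quiet word that leads from $m_1$ to $m_1$ and moves our token to this position. Then the token is not hit, and after the block it is in $O_{m_2}$. At the very end, append a quiet word that makes the total weight $1$. It returns the token to $i$, and the construction is complete.

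Repeat the construction until a state occurs twice at the boundaries between these words. We get a balanced loop which spares $i$ and uses an unsafe transition. But this loop is safe, a contradiction. Theorem~\ref{exp} is proved. \qed

\section{Infinitely Many Residuals}\label{sec:res}

In this section, we prove Theorem~\ref{inf}. The colors are $+$, $-$ and $\bullet$, with weights $1$, $-1$ and $0$. The \emph{energy} after a finite word is the sum of its weights. Protagonist wins if the energy ever becomes negative, or if each of the following events occurs infinitely often:
\begin{enumerate}[(i)]
\item a color is read at energy $0$;
\item $\bullet$ is read at an energy which is a perfect square;
\item $\bullet$ is read at an energy which is not a perfect square.
\end{enumerate}
This defines a Borel condition $W$.

\medskip

\textbf{Lower bound.} Take any chromatic structure with $Q$ states. Put $s=(2\cdot Q!)^2$ and $s'=s+Q!$; note that $s'$ is not a square. Both numbers are at least $Q$ and divisible by $Q!$. So the words $u=+^{s}\bullet-^{s}$ and $v=+^{s'}\bullet-^{s'}$ act on the states in the same way. Choose $d\ge1$ such that the action of $u^d$ is idempotent.

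Take the one-player arena where a path colored by $u^d$ is followed by two cycles through one node, colored by $u^d$ and $v^d$. Protagonist wins by alternating the cycles. A strategy built on top of our structure always takes the same one, and loses. By Fact~\ref{uniform}, $\chrmem(W)=+\infty$.

\medskip

\textbf{The unfolded game.} Fix an arena. Consider the game on pairs $(v,s)$, where $s\in\mathbb N$ is the energy, with a sink for negative energies in which all three events occur. This is a generalized B\"uchi game on a countable graph. We use the following standard facts about it (see~\cite{zie}). It is determined. Antagonist has a positional strategy which wins from all his winning pairs. Protagonist has a strategy with 3 states, recording the event he is heading for, which wins from all his winning pairs in each of these states.

If Antagonist wins from $(v,s)$, then the same moves win from $(v,s+1)$, since the energy stays positive. So there is $\theta(v)\in\mathbb N\cup\{+\infty\}$ such that Antagonist wins from $(v,s)$ exactly when $s\ge\theta(v)$.

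\medskip

\textbf{Antagonist is positional.} At a node $v$ with finite $\theta(v)$, he moves as he would at $(v,\theta(v))$. Consider a play from a node with $\theta=0$. An edge of weight $w$ from $v$ to $v'$ in it satisfies $\theta(v)+w\ge\theta(v')$. So the difference between the energy and $\theta$ starts at $0$ and never decreases. In particular, the energy is never negative. If the difference stays $0$, the play follows his winning strategy. Otherwise, the energy is positive from some moment on, and (i) occurs finitely often.

\medskip

\textbf{Protagonist needs at most 3 states.} By positional determinacy of mean-payoff games~\cite{em}, the nodes split into a set $X$ and its complement as follows. Protagonist has a positional strategy under which all cycles reachable from $X$ have negative weight. Antagonist has one under which all cycles reachable from the complement have non-negative weight. Once in $X$, Protagonist switches to the former strategy and wins at any energy. Outside $X$, the value $\theta(v)$ is finite. At such a node with $\theta(v)\ge1$, he pretends that the energy is $\theta(v)-1$, and moves and updates his 3 states accordingly.

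Consider a play from a node with $\theta\ge 1$ which avoids $X$ and in which the energy is never negative. Initially, the pretended energy is at least the real one. As long as this holds, an edge of weight $w$ from $v$ to $v'$ leads in the unfolded game to a pair which is winning for Protagonist, rather than to the sink. So $\theta(v)-1+w\le\theta(v')-1$. Hence the pretended energy exceeds the real one by a non-negative amount which never decreases.

This amount is bounded, so it is eventually constant. From then on, the pretended play follows the winning strategy, and all three events occur in it infinitely often. By (i), the pretended energy reaches $0$, so the constant is $0$. Hence the three events also occur infinitely often in the real play. Theorem~\ref{inf} is proved. \qed

\end{document}
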